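\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\sHom}{\mathcal{H}\textit{om}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\triv}{triv}
\newcommand{\sym}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\reg}{\mathcal O}
\newcommand{\mf}{\mathfrak}
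\newcommand{\mc}{\mathcal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[$\P$-functors on Hilbert schemes and moduli spaces of sheaves]{$\P$-functors on Hilbert schemes and moduli spaces of sheaves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_c$ be the moduli space of stable sheaves of rank $r$, fixed determinant and second Chern class $c$ on a smooth projective surface $X$ over an algebraically closed field of any characteristic. Under the usual assumptions which make these spaces smooth and projective, we show that the Nakajima correspondence between $X\times M_c$ and $M_{c+n}$ supports the kernel of a $\P^{rn-1}$-functor if and only if $M_{c-n}$ is empty. For $r=1$ this extends Krug's existence theorems for Hilbert schemes to all characteristics and shows that his range cannot be enlarged. For $r\ge2$ it gives a non-standard derived autoequivalence of every such moduli space which contains a sheaf that is not locally free. On derived moduli stacks the $\P$-functors exist without any smoothness or coprimality assumption.
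\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective surface. Over $\C$, the results of \cite{BKR} and \cite{Hai} give an equivalence
\[\Phi\colon \D^b(X^{[n]})\xrightarrow{\simeq}\D^b_{\sym_n}(X^n)\,.\]
Krug proved in \cite[theorem 1.1]{Kru1} that $\delta_*\circ\triv\colon\D^b(X)\to\D^b_{\sym_n}(X^n)$, where $\delta$ is the diagonal embedding, is a $\P^{n-1}$-functor in the sense of Addington \cite{Add}. On the Hilbert scheme its kernel is supported on the pairs $(x,\xi)$ with $\xi$ concentrated at $x$. This is the simplest of Nakajima's correspondences. The following is known about the other ones.
\begin{itemize}
\item In \cite{Kru2} Krug asked whether the other Nakajima operators also have analogues which are $\P^{n-1}$-functors $\D^b(X\times X^{[\ell]})\to\D^b(X^{[\ell+n]})$, and constructed such functors for $n>\max\{\ell,1\}$. His method uses $\Phi$ and invariants of symmetric groups, so it concerns rank one and characteristic zero.
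\item Baranovsky \cite{Bar} extended Nakajima's operators to the cohomology of moduli spaces of sheaves of higher rank. Negu\c{t} \cite{Neg1,Neg2} used flags of sheaves to define functors between the derived categories of these spaces, and determined their relations in K-theory.
\item An embedded projective bundle whose normal bundle is its relative cotangent bundle gives a possibly non-split $\P$-functor (see \cite{Add} and \cite{AL}). This is the geometry of the case $n=1$ below.
\end{itemize}
In this article we decide, in every rank and every characteristic, which of the correspondences carry a $\P$-functor.

Let the ground field $k$ be algebraically closed. Fix a polarisation of $X$, an integer $r\ge1$, and a line bundle $\mc D$ whose degree is prime to $r$. The slope stable sheaves of rank $r$ with determinant $\mc D$ and second Chern class $c$ have a fine projective moduli space $M_c$ (see \cite{HL} and \cite{Lan}). We assume that
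\begin{itemize}
\item[$(*)$] either $r$ is invertible in $k$ and the trace $\Ext^2(E,E)\to\Ho^2(\reg_X)$ is bijective for all these sheaves $E$, or $\Ho^1(\reg_X)=0$ and $\Ext^2(E,E)=0$ for all of them.
\end{itemize}
Then $M_c$ is smooth of pure dimension $2rc+\text{const}$. The assumption holds on every surface if $r=1$, in which case $M_c=X^{[c]}$. It also holds for all $r$ on del Pezzo surfaces, and for $r$ invertible in $k$ on K3 and abelian surfaces. The \textit{Nakajima correspondence} is
\[Z_{c,n}=\{(x,E,E')\mid E'\subset E\,,\ E/E'\text{ is supported at }x\}\subset X\times M_c\times M_{c+n}\,.\]
For each integer $d$ prime to $n$ we recall in section \ref{hecke} Negu\c{t}'s functor
\[F_d\colon\D^b(X\times M_c)\to\D^b(M_{c+n})\,,\]
whose kernel is supported on $Z_{c,n}$. We set $H:=(-)\otimes\pr_X^*\omega_X^{-1}[-2]$.

\begin{theorem}\label{main}
Assume $(*)$, and let $M_c\neq\emptyset$ and $rn\ge2$. The following are equivalent.
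\begin{enumerate}
\item[(a)] $M_{c-n}$ is empty.
\item[(b)] For every $d$ prime to $n$, the functor $F_d$ is a $\P^{rn-1}$-functor with cotwist $H$.
\item[(c)] Some Fourier--Mukai transform $\D^b(X\times M_c)\to\D^b(M_{c+n})$ with kernel supported on $Z_{c,n}$ is a $\P^{rn-1}$-functor, with any cotwist.
\end{enumerate}
\end{theorem}

For Hilbert schemes (a) reads $n>\ell$. Thus the $\P$-functors exist in Krug's range in all characteristics, and no kernel on the correspondence gives one outside this range. For $k=\C$, $r=1$ and $c=0$ we show in section \ref{diag} that $F_1$ is the functor of \cite{Kru1} up to line bundles and a character of $\sym_n$. So theorem \ref{main} contains \cite[theorem 1.1]{Kru1}. For $\ell>0$ we do not compare our kernels with those of \cite{Kru2}.

\begin{cor}\label{auto}
Assume $(*)$. Suppose that $r=1$ and $c\ge2$, or that $r\ge2$ and some sheaf in $M_c$ is not locally free. Then $\D^b(M_c)$ has an autoequivalence no non-zero power of which is standard.
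\end{cor}

For the existence statement the assumptions can be dropped if one keeps the derived structure. Let $\mathbf M_c$ be the derived stack of slope stable sheaves of rank $r$ with second Chern class $c$ and determinant numerically equivalent to $\mc D$.

\begin{theorem}\label{stack}
Let $X$, the polarisation, $r$ and $\mc D$ be arbitrary. If $\mathbf M_{c-n}$ is empty and $d$ is prime to $n$, then $F_d\colon\Perf(X\times\mathbf M_c)\to\Perf(\mathbf M_{c+n})$ is a $\P^{rn-1}$-functor with cotwist $H$.
\end{theorem}

The kernel of $F_d$ comes from an object $\E$ on the stack of sheaves of length $n$. For $X=\A^2_\C$ this object was studied by P\u{a}durariu and Toda. They expect it to generate their quasi-BPS category, and this category to be the same as for $n=1$ (see the introduction of \cite{PT}). In section \ref{plane} we prove, over $\Z$, the formula for the self-extensions of $\E$ which this expectation suggests. In section \ref{framed} we deduce the result for framed sheaves on the plane, using weight estimates in the manner of Teleman \cite{Tel} and Halpern-Leistner \cite{Hal}. Section \ref{global} passes to arbitrary surfaces. Section \ref{converse} contains the converse and the proof of the corollary. Functors between derived categories are always derived.

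\section{$\P^m$-functors}
Let $F$ be an integral functor with left and right adjoints $L$ and $R$. Following \cite{Add}, it is a \textit{$\P^m$-functor} with \textit{cotwist} an autoequivalence $H$ if the following hold.
\begin{enumerate}
\item[(i)] $RF\simeq\id\oplus H\oplus\dots\oplus H^m$.
\item[(ii)] For $i<m$ the multiplication $RFRF\to RF$ maps $H\circ H^i$ to $\id\oplus\dots\oplus H^{i+1}$, and its last component is the identity.
\item[(iii)] $R\simeq H^mL$.
\end{enumerate}
If the source and the target have Serre functors $S$ and $S'$, then (iii) means $S'FH^m\simeq FS$. The \textit{twist} $P_F$ is the convolution of a complex $FHR\to FR\to\id$.

\begin{prop}[\cite{Add}, \cite{AL}]\label{twist}
Let $F$ be a $\P^m$-functor between smooth projective varieties, and suppose that $\Hom^{-1}(\id,H^i)=0$ on the level of kernels for $1\le i\le m$. Then $P_F$ is an autoequivalence, it fixes the objects killed by $R$, and $P_FF\simeq FH^{m+1}[2]$.
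\end{prop}

The vanishing holds if $H$ is the tensor product with a line bundle placed in degree $2$. For a $k$-point $y$ of a scheme or stack we write $\reg_y=y_*k$.

\begin{lemma}\label{crit}
Let $F$, $L$, $R$ be adjoint integral functors on quasi-coherent complexes which preserve perfect complexes. Let $H$ be the tensor product with a shifted line bundle, and $h\colon FH\to F$ a morphism of kernels. Let $\gamma\colon\bigoplus_{i=0}^mH^i\to RF$ be adjoint to the powers $h^i\colon FH^i\to F$. If $\gamma$ is an isomorphism on every $\reg_y$, then (i) and (ii) hold on perfect complexes.
\end{lemma}
\begin{proof}
The cone $C$ of $\gamma$ has a left adjoint $C^L$, the fibre of $LF\to\bigoplus H^{-i}$, which preserves perfect complexes. For $a$ perfect we have $\Hom^*(C^La,\reg_y)=0$ for all $y$, hence $C^La=0$. So $\Hom^*(a,Cb)=0$ for all perfect $a$ and $b$, and taking $a=Cb$ gives (i). The multiplication of $RF$ corresponds under adjunction to composition. Hence (ii) follows from $h\circ h^i=h^{i+1}$.
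\end{proof}

\section{Hecke correspondences}\label{hecke}
In this section all moduli stacks and fibre products are derived. Let $\mf C$ be the stack of sheaves of length $n$ on $X$. Consider a point $x\in X$ and a filtered sheaf
\[0=Q_0\subset Q_1\subset\dots\subset Q_n=Q\quad,\quad Q_i/Q_{i-1}=\mc L_i\otimes\reg_x\,,\]
where the $\mc L_i$ are lines. The extension $Q_{i+1}/Q_{i-1}$ is a point of $\RHom(\mc L_{i+1}\otimes\reg_x,\mc L_i\otimes\reg_x)[1]$, and this complex projects to its top cohomology $\Ext^2[-1]$. Let $\mf F$ be the derived zero locus of these $n-1$ projections in the stack of all $(x,Q_\bullet)$. The projection is Serre dual to the identity of $\reg_x$. So the definition is compatible with tensor products by families of line bundles on $X$, and it only involves the formal neighbourhood of $x$. The equations (\ref{eqs}) below show that $\mf F$ is quasi-smooth and that $\pi\colon\mf F\to X\times\mf C$ is proper. We fix $d$ prime to $n$ and set
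\[\mc L:=\bigotimes_{i=1}^n\mc L_i^{\lfloor id/n\rfloor-\lfloor(i-1)d/n\rfloor}\quad,\quad\E:=\pi_*\mc L\in\D^b(X\times\mf C)\quad,\quad\E_x:=\E|_{\{x\}\times\mf C}\,.\]

Let $\mf T$ be the stack of torsion free sheaves of rank $r$. Let $\mf H$ be the stack of exact sequences $0\to E'\to E\to Q\to0$ with $E\in\mf T$ and $(x,Q_\bullet)\in\mf F$. It has two proper maps $s,t\colon\mf H\to\mf T$, given by $E$ and $E'$ respectively. Over $\mf T\times\mf F$ it is open in the total space of $\RHom(E,Q)$, and also in that of $\RHom(Q,E')[1]$. Both complexes have amplitude $[0,1]$, so $s$ and $t$ are quasi-smooth. Their relative dualising complexes satisfy
\begin{align}\label{omega}
\omega_t\otimes\omega_s^{-1}\simeq\det\RHom(Q,E')\otimes\det\RHom(E,Q)[-2rn]\simeq\omega_X^{-rn}[-2rn]\,.
\end{align}
For the second isomorphism use the filtration of $Q$. The determinant of $\RHom(Q,Q)$ is trivial, so $E'$ can be replaced by $E$. Moreover, $\RHom(\mc L_i\otimes\reg_x,E)$ is the dual of the rank $r$ complex $\RHom(E,\mc L_i\otimes\reg_x)$, tensored by $\omega_X^{-1}[-2]$.

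Stability is not affected by modifications of finite length. In the situation of theorem \ref{stack} we put $\mf Z:=s^{-1}(\mathbf M_c)=t^{-1}(\mathbf M_{c+n})$, with $p:=t$ and $q:=(x,s)$.

In the situation of theorem \ref{main} write $M=M_c$ and $M'=M_{c+n}$, with universal sheaves $\mc U$ and $\mc U'$. Let $\mf Q\to M$ be the derived scheme of length $n$ quotients of $\mc U$, with universal kernel $E'$. We put $\mf Z:=\mf Q\times_{\mf C}\mf F=M\times_{\mf T,s}\mf H$ and denote by $q\colon\mf Z\to X\times M$ the projection.

\begin{lemma}\label{pmap}
There are a morphism $p\colon\mf Q\to M'$ and a line bundle $\mc N$ on $X\times\mf Q$, trivial on $X$ over each $k$-point of $\mf Q$, with $E'\simeq p^*\mc U'\otimes\mc N$. The tensor product with $\mc N^{-1}$ identifies $\mf Z$ with $M'\times_{\mf T,t}\mf H$.
\end{lemma}
\begin{proof}
Let $\mf{Pic}$ be the Picard stack. By $(*)$ the map $M'\times\mf{Pic}\to\mf T$ given by the tensor product is an isomorphism on tangent complexes, hence \'etale. The same holds for $M$. Over the classical truncation of $\mf Q$, the determinant of the universal quotient is trivial, so $E'$ is a family of sheaves in $M'$. This lifts $E'\colon\mf Q\to\mf T$ to $M'\times\mf{Pic}$ on the truncation, and by \'etaleness the lift extends uniquely to $\mf Q$. Both $\mf Z\times\mf{Pic}$ and $(M'\times_{\mf T,t}\mf H)\times\mf{Pic}$ are \'etale over $\mf H$. So the map in the second assertion is \'etale, and it is bijective on $k$-points.
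\end{proof}

We also write $p$ for the induced map $\mf Z\to M'$. In both situations $p$ and $q$ are proper and quasi-smooth on $\mf Z$. We define
\[F=F_d:=p_*(\mc L\otimes q^*(-))\,.\]
These are the functors of \cite{Neg2}, for a particular choice of line bundle. Their adjoints are
\[R=q_*(\mc L^{-1}\otimes\omega_p\otimes p^*(-))\quad,\quad L=q_*(\mc L^{-1}\otimes\omega_q\otimes p^*(-))\,.\]
We have $\omega_p=\omega_t$ and $\omega_s=\omega_q\otimes\omega_X[2]$ on $\mf Z$. Thus (\ref{omega}) gives
\begin{align}\label{adj}
R\simeq H^{rn-1}L\,,
\end{align}
which is condition (iii). By base change, the kernel of $F$ is the direct image of the pull-back of $\E$ to $X\times\mf Q$, and similarly for the stacks. So every morphism $\E\otimes\omega_X^{-1}[-2]\to\E$ induces a morphism $FH\to F$.

\section{Sheaves of finite length on the plane}\label{plane}
We first recall a standard way to compute extensions on a derived zero locus (see \cite{AB}). Let a general linear group $G$ with Lie algebra $\mf g$ act on a smooth quasi-projective scheme $U$, and let $\mu\colon U\to\mf g$ be equivariant. An object of $\D^b([\mu^{-1}(0)/G])$ is an equivariant dg module over the Koszul algebra $\mc K=\reg_U\otimes\wedge^*\mf g^\vee$. By truncating a resolution, it can be represented by a $\mc K$-module $(P,\partial)$ which is a bounded complex of vector bundles on $U$. We call this a \textit{model}, and we call $\Ho^*(P|_u)$ the \textit{fibre} of the object at $u\in U$.

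Let $\zeta\in\mf g\cong\mf g^\vee$ be a variable matrix whose entries have cohomological degree $2$. It acts on $P$, and
\[(\partial+\zeta)^2=f:=\tr(\zeta\mu)\,.\]
If $P'$ is another bounded $\mc K$-module, the resolution of $P$ by divided powers of $\mf g^\vee[2]$ shows that the derived $\sHom_{\mc K}(P,P')$ is
\[\mc C(P,P'):=\bigl(\sHom_U(P,P')\otimes\reg(\mf g)\,,\ [\partial+\zeta,-]\bigr)\,.\]
Its filtration by the degree in $\zeta$ is finite in each cohomological degree. Differentiating $(\partial+\zeta)^2=f$ in a local basis shows that the partial derivatives of $f$ are locally null-homotopic on $(P,\partial+\zeta)$.

For a cocharacter $\lambda$ of $G$ we denote by $G^{\ge0}$ and $G^0$ its parabolic and Levi subgroups. We write $w^+(W)$ and $w^-(W)$ for the sums of the positive and of the negative weights of a representation $W$. Functions on the unipotent radical of $G^{\ge0}$ which vanish at the identity have negative weights. So the standard complex gives the following in all characteristics.
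\begin{itemize}
\item[(W)] The cohomology of a $G^{\ge0}$-module with weights $\le0$ is the $G^0$-cohomology of its part of weight $0$. The same holds for $B$ and $B\cap G^0$, where $B\subset G^{\ge0}$ is a Borel subgroup containing $\lambda$.
\end{itemize}

In the rest of this section $X=\A^2$, with coordinates $x_1,x_2$, and we work over $\Z$. Let $G=\GL_n$. Let $B$ and $T$ be the groups of upper triangular and of diagonal matrices, with Lie algebras $\mf b$ and $\mf t$. Let $\mf n\subset\mf b$ be the strictly upper triangular matrices, and put
\[\mf m=[\mf n,\mf n]\quad,\quad\mf u=\mf n\oplus\Z\cdot1\quad,\quad\mf h=\mf m^\perp\,.\]
So $\mf h$ consists of the matrices which vanish below the subdiagonal. We abbreviate $\mf g\oplus\mf g$ to $\mf g^2$, and so on. Then we have the derived zero loci
\begin{align}\label{eqs}
\mf C=[\{A\in\mf g^2\mid[A_1,A_2]=0\text{ in }\mf g\}/G]\quad,\quad\mf F=[\{A\in\mf u^2\mid[A_1,A_2]=0\text{ in }\mf m\}/B]\,.
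\end{align}
The weights of $\mf h/\mf b$ are the characters $\beta_i$ of $\mc L_{i+1}\otimes\mc L_i^{-1}$. The character of $\mc L$, written additively, is
\begin{align}\label{chi}
\chi=\tfrac dn\det+\sum_{i=1}^{n-1}\eta_i\beta_i\quad\text{with}\quad\eta_i=\tfrac{id}n-\lfloor\tfrac{id}n\rfloor\in(0,1)\,.
\end{align}
We also write $\E$ for the direct image of $\E$ on $\mf C$. Then $x_1,x_2$ are endomorphisms of $\E$, and $\E_0$ is their Koszul complex. Over $\C$ the next lemma says that $\E$ lies in the quasi-BPS category, which is due to P\u{a}durariu and Toda (see \cite{PT}).

\begin{lemma}\label{weights}
Let $A$ be a geometric point of $\mf g^2$ fixed by a non-central cocharacter $\lambda$. Every weight $w$ of the fibre of $\E$ or $\E_0$ at $A$ satisfies $|w-\frac dn\langle\lambda,\det\rangle|<w^+(\mf g)$.
\end{lemma}
\begin{proof}
It suffices to treat $\E$. Its fibre is computed by a spectral sequence from the cohomology of the bundle on $G/B$ associated with
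\[\chi\otimes\wedge^*\mf m^\vee\otimes\wedge^*((\mf g/\mf u)^2)^\vee\,.\]
We filter this by the local cohomology along the Schubert cells of a Borel subgroup of $G^{\ge0}$ containing $\lambda$. The tangent weights of a cell are $\ge0$ and its normal weights are $\le0$. So the weights contributed by a cell are at most the greatest weight of the bundle at the torus fixed point of the cell, plus the weight of the determinant of the normal space. Conjugate so that this point is $B$, and put $b_i=\langle\lambda,\beta_i\rangle$. The bound is then
\begin{align}\label{bound}
\langle\lambda,\chi\rangle-w^-(\mf m)+2w^+(\mf n)-w^+(\mf n)=\tfrac dn\langle\lambda,\det\rangle+w^+(\mf g)+\sum_i\bigl(\eta_ib_i-\max\{b_i,0\}\bigr)\,.
\end{align}
The last sum is negative since some $b_i$ is non-zero. The lower bound follows by inverting $\lambda$.
\end{proof}

\begin{theorem}\label{ext}
The algebra $\Lambda:=\Ext^*_{\mf C}(\E,\E)$ is the polynomial ring $\Z[x_1,x_2,z]$, where $z$ has degree $2$ and $nz=\tr\zeta$. Consequently, over every field $k$ the algebra of self-extensions is $k[x_1,x_2,z]$.
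\end{theorem}
\begin{proof}
Let $\mf c\cong\A^n$ be the space of companion matrices in $\mf h$. The coefficients of the characteristic polynomial of $\zeta$ give a central action of $\reg(\mf c)$ on $\Lambda$. We first determine $\Lambda$ as an ungraded module over $\reg(\mf c)[x_1,x_2]$, so we ignore shifts.

\textit{Step 1: Restriction to $\mf c$.} This step is a coherent analogue of the cleanness of cuspidal character sheaves; compare \cite{Ma}. The map $\mf F\to\mf C$ is the composition of three maps. The first kills the Koszul generators $\mf h\subset\mf g^\vee$, the second is a base change of the regular embedding $\mf u^2\subset\mf g^2$, and the third is a $G/B$-bundle. Let $P$ be a model of $\E$ of central weight $d$. Adjunction for the three maps gives
\begin{align}\label{K}
\Lambda\cong\Ho^*(B,K)\quad,\quad K=\bigl(\chi^{-1}\otimes(\det\mf n)^{-1}\otimes P|_{\mf u^2}\otimes\reg(\mf h)\,,\ \partial+\zeta\bigr)\,.
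\end{align}
We compute $B$-cohomology by the direct sum total complex of the standard complex.

Let $\lambda_j$ have weight $1$ on the first $j$ basis vectors and $0$ on the others, where $0<j<n$. Functions on $\mf u^2$ have weights $\le0$. By lemma \ref{weights} and the graded Nakayama lemma, the $\partial$-cohomology of $\chi^{-1}\otimes(\det\mf n)^{-1}\otimes P|_{\mf u^2}$ has weights $<\eta_j$, hence $\le0$. The coordinate $u_j=\zeta_{j+1,j}$ has weight $1$, the other $u_i$ have weight $0$, and the remaining coordinates of $\mf h$ have weights $\le0$. So the graded pieces of
\[K[u_1^{-1},\dots,u_j^{-1}]\big/K[u_1^{-1},\dots,u_{j-1}^{-1}]\]
for the filtration by the degree in $\zeta$ have cohomology of negative weights. By (W) this quotient has no $B$-cohomology. Hence we may invert all the $u_j$ in (\ref{K}).

If all $u_j$ are invertible, the first basis vector is cyclic for $\zeta$, and its images under the powers of $\zeta$ form a basis adapted to the flag. So this open subset of $\mf h$ is $(B/\mathbb G_m)\times\mf c$, and
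\begin{align}\label{slice}
\Lambda\cong\Ho^*\bigl(P|_{\mf u^2}\otimes\reg(\mf c)\,,\ \partial+\zeta\bigr)\,.
\end{align}

\textit{Step 2: The support.} We claim that (\ref{slice}) is supported over the matrices $\zeta$ with a single eigenvalue. This is a version of the support lemma of \cite{PT}. Let $(A,\zeta)$ be a geometric point with $f=0$ at which $\zeta$ has at least two eigenvalues. It suffices to show that $W:=\Ho^*(P|_A,\partial+\zeta)$ is zero. This is clear unless the derivatives $[\zeta,A_i]$ of $f$ vanish.

In that case $(A,\zeta)$ is fixed by a non-central $\lambda$ whose weight spaces are the generalised eigenspaces of $\zeta$. The quadratic form $f(-,\zeta)$ is non-degenerate on $(\mf g^{\neq0})^2$, where $\mf g^{\ne0}$ is the sum of the non-zero weight spaces. Expanding $(\partial+\zeta)^2=f$ to second order at $A$ makes $W$ a graded module over the Clifford algebra of this form. The part of positive weight is Lagrangian, so $W$ is free over its exterior algebra. If $W\neq0$, two of its weights therefore differ by $2w^+(\mf g)$. But $W$ is a subquotient of the fibre of $\E$, so this contradicts lemma \ref{weights}.

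\textit{Step 3: Passage to a Hessenberg variety.} We use Clifford modules as in \cite{BEH}. Put $\bar{\mf g}=\mf g/\Z\cdot1$. Over $\mf c$, let $\Cl$ be the Clifford algebra of the quadratic form $-f$ on $\bar{\mf g}^2$. We grade it by giving the two summands the degrees $1$ and $-1$. The subbundle $\mf n^2$ is isotropic. It meets the radical trivially in every fibre, because an element of $\mf n$ commuting with $\zeta$ kills a cyclic vector. So $\mf n^2$ is Lagrangian in a hyperbolic direct summand, and $\mc S:=\Cl/\mf n^2\Cl$ is a projective right $\Cl$-module.

The module $\mc S$ is filtered with associated graded $\wedge^*(\mf g/\mf u)^2$. On $\reg(\mf g^2)\otimes\mc S$, the leading term of the multiplication by $A$ is the Koszul resolution of $\reg(\mf u^2\times\mf c)$. So $(P\otimes\mc S,\partial+\zeta+A)$ computes (\ref{slice}). In this complex $P$ can be replaced by any quasi-isomorphic bounded $\mc K$-module. We take a \v{C}ech complex on $G/B$ of $\mc L\otimes\wedge^*\mf m'^\vee\otimes\reg(\mf u'^2)$, where primes denote the tautological bundles. On $\wedge^*\mf m'^\vee$ the operator $\zeta$ is the Koszul differential of
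\[Y:=\{(\zeta,\text{flag})\mid\zeta\in\mf h'\}\subset\mf c\times G/B\,.\]
Let $D_i\subset Y$ be the zero locus of $u_i$, which is now a section of $\beta_i$, and put $D=\sum D_i$. So $D_i$ is the locus where the $i$-th step of the flag is $\zeta$-invariant. A companion matrix has finitely many invariant subspaces, and a point of $Y$ is determined by its invariant steps and one cyclic line in each subquotient. Hence $\rho\colon Y\to\mf c$ has fibres of the expected dimension $n-1$. It is a flat local complete intersection, and the Koszul complex resolves $\det\mf m'^\vee|_Y=(\det\mf n')^{-1}(-D)$.

On $Y$ the subbundle $\mf n'^2$ is isotropic, so $\Cl$ and $\mc S$ are locally free over $\wedge^*(\mf n'^2)$. The complex $(\reg(\mf n'^2)\otimes\mc S,A)$ is therefore quasi-isomorphic to the socle of $\mc S$ over this exterior algebra. The socle is $(\det\mf n')^2\otimes\mc V$ with
\[\mc V:=\mc S\otimes_{\Cl}(\Cl/\Cl\mf n'^2)=\bigoplus_{|i|\le n-1}\mc V^i\,.\]
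Here $\mc V^i$ is a vector bundle of rank $\binom{2n-2}{n-1+i}$. Setting $\mc W^i:=\mc V^i\otimes\det\mf n'\otimes\mc L(-D)$ we get
\[\Lambda\cong\Z[x_1,x_2]\otimes\bigoplus_i\Lambda_i\quad,\quad\Lambda_i:=\Ho^*(Y,\mc W^i)\,.\]

We now use the acyclicity lemma in the following form. Consider a complex of vector bundles in degrees $0,\dots,e$ on a Cohen--Macaulay scheme, with cohomology supported in codimension $\ge e$. Then it has cohomology only in degree $e$, and this sheaf is zero or has support of pure codimension $e$. The complex $\rho_*\mc W^i$ has amplitude $[0,n-1]$. By step 2 it is supported in codimension $\ge n-1$ over every field. So over every field its cohomology lies in degree $n-1$. It follows that $\Lambda_i=\Ho^{n-1}(Y,\mc W^i)$ and that \textit{$\Lambda_i$ is flat over $\Z$}.

\textit{Step 4: $\Lambda_i\ne0$ if and only if $i=0$.} By flatness we can work over $\C$. Let $\mf c_0$, $Y_0$ and $\mf b_0$ be the loci of trace zero. The map from the Kostant slice $\mf c_0$ to $[\mf{sl}_n/G]$ is smooth. So $Y_0$ is smooth and $D$ has simple normal crossings on it. Again by the acyclicity lemma, $\mc W^i|_{Y_0}$ has only one cohomology group, the finite-dimensional space $\Lambda_i/(\tr\zeta)\Lambda_i$. We compute its dimension by the rigidity argument of Atiyah and Hirzebruch \cite{AH}.

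Let $v\in\C^*$ act through $\operatorname{diag}(v^{-1},\dots,v^{-n})\in G$, and in addition multiply $\zeta$ by $v$ and $A_2$ by $v^{-1}$. This preserves $f$, acts on $\mf c_0$ with weights $2,\dots,n$, and has finitely many fixed points on $Y_0$. At a fixed point consider the virtual representation $\mf z=\bar{\mf g}-\mf n-\mf n'$ of rank $n-1$. With $\wedge_\tau=\sum\tau^j\wedge^j$ we have
\[\sum_i\tau^i[\mc V^i]=\wedge_\tau(\mf z)\cdot\wedge_{1/\tau}(v^{-1}\mf z)=\tau^{1-n}\det(v^{-1}\mf z)\cdot\wedge_\tau(\mf z+v\mf z^\vee)\,.\]
On the other hand $[\mf c_0]=v\mf b_0-\mf n$, and $Y_0$ is the zero locus of a section of $v\cdot\mf g/\mf h'$. Hence
\[[T_{Y_0}(-\log D)]=(v\mf b_0-\mf n)+(\bar{\mf g}-\mf n')-v\cdot\mf g/\mf b'=\mf z+v\mf z^\vee\,.\]
This class is $v$ times its dual. So at the fixed points $\mc W^i$ has the same character as the bundle $\Omega^{n-1+i}(\log D)\otimes\mc L(-D)$, up to a power of $v$ which does not depend on the point. By (\ref{chi}) we can replace $\mc L(-D)$ by the $\Q$-divisor $\sum(\eta_j-1)D_j$, up to a constant rational power of $v$.

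By the Lefschetz formula, the Euler characteristic of $\mc W^i|_{Y_0}$ is thus, up to a power of $v$, the coefficient of $\tau^{n-1+i}$ in
\[\sum_{y\text{ fixed}}\ \prod_{\alpha}\frac{1+\tau\alpha^{-1}}{1-\alpha^{-1}}\ \prod_{D_j\ni y}\frac{(1+\tau)\,\nu_j^{\eta_j-1}}{1-\nu_j^{-1}}\,.\]
Here $\nu_j$ is the character of the normal line of $D_j$ at $y$, and $\alpha$ runs through the remaining tangent characters. The sum is a Laurent polynomial in $v^{1/n}$. Each term is bounded for $v\to0$ and for $v\to\infty$, so the sum is constant. Since $0<\eta_j<1$, the terms with $y\in D$ tend to zero. The only fixed point outside of $D$ is the standard flag over the nilpotent companion matrix. Its tangent weights are $2,\dots,n$ and $-1,\dots,1-n$. So the sum is $(-\tau)^{n-1}$, and the graded Nakayama lemma proves the claim.

\textit{Step 5: The module $\Lambda_0$.} The section $\theta=(\zeta,0)$ of $\bar{\mf g}^2$ is isotropic and lies in the radical. So multiplication by $\theta$ is $\Cl$-linear up to sign, and defines a complex
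\begin{align}\label{theta}
\mc W^{1-n}\to\dots\to\mc W^{n-1}\,.
\end{align}
A local linear form $\phi$ on $\bar{\mf g}^2/\mf n'^2$ acts on $\Cl/\Cl\mf n'^2$ by contraction, and its anticommutator with $\theta$ is $\phi(\theta)$. Since $\mc S$ is projective, it follows that the cohomology of (\ref{theta}) is killed by the ideal of the subscheme $\{\zeta\in\mf u'\}\subset Y$.

Over any ring, the invariant flags of a companion matrix correspond to the ordered factorisations of its characteristic polynomial into monic linear factors. So this subscheme is $\operatorname{Spec}\Z[z]$, where $z$ is the eigenvalue. It has codimension $2n-2$ in $Y$. By the acyclicity lemma, (\ref{theta}) resolves a quotient of the restriction of the line bundle $\mc W^{n-1}$ to this subscheme. Taking hypercohomology and using step 4, we find that $\Lambda_0$ is a non-zero quotient of $\Z[z]$. Its support has codimension $n-1$ in $\mf c$, so $\Lambda_0\cong\Z[z]$.

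We have shown that $\Lambda\cong\Z[x_1,x_2,z]$ as a module, with $\tr\zeta$ acting by $nz$. So $\Lambda\otimes\Q$ is free of rank one over its subring $\Q[x_1,x_2,\tr\zeta]$, and hence equal to it. Inside this ring, $\Lambda$ is a rational multiple of $\Z[x_1,x_2,\frac1n\tr\zeta]$. As $\Lambda$ is a ring with unit, the multiple is $\pm1$. The last assertion follows by base change, because $\Lambda$ is flat over $\Z$.
\end{proof}

\section{Framed sheaves}\label{framed}
We return to the field $k$. By theorem \ref{ext} we have $\Ext^*(\E,\E_0)=k[z]$.

Let $M(r,N)$ be the smooth moduli space of framed sheaves of rank $r$ on $\P^2$ with second Chern class $N$. We use its description by monads (see \cite[chapter 2]{Nak}). Let $V=k^N$ and $G=\GL(V)$, and put
\[\Rep=\End(V)^2\oplus\Hom(k^r,V)\oplus\Hom(V,k^r)\quad,\quad\mu(A,I,J)=[A_1,A_2]+IJ\,.\]
Let $\langle I\rangle\subset V$ be the smallest $A$-invariant subspace containing the image of $I$. Then $M(r,N)$ is the quotient by $G$ of the locus where $\mu=0$ and $\langle I\rangle=V$, and $\mu$ is smooth there. We call a subspace \textit{admissible} if it is $A$-invariant and killed by $J$.

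Let $N=n+\ell$. A sequence $0\to E'\to E\to Q\to0$ with $E\in M(r,\ell)$ and $Q\in\mf C$ corresponds to an admissible subspace $S\subset V$ of dimension $n$, where $S$ gives $Q$ and $V/S$ gives $E$. The derived scheme $\mf Q$ is defined by imposing $\mu=0$ in the Lie algebra of the stabiliser of $S$. For $\mc F\in\D^b(\mf C)$ and $a\in\D^b(M(r,\ell))$ we denote by $\mc F*a$ the direct image on $M(r,N)$ of the pull-back of $\mc F\boxtimes a$ to $\mf Q$. The functor $F$ is defined for framed sheaves as before, with $X=\A^2$. It satisfies $F(\reg\boxtimes a)=\E*a$ and $F(\reg_0\boxtimes a)=\E_0*a$.

\begin{prop}\label{local}
Let $\ell<n$, and let $h\in\Ext^2(\E_0,\E_0)$ act on $\Ext^*(\E,\E_0)$ as multiplication by $z$. For every line bundle $a$ on $M(r,\ell)$ and every point $E\in M(r,\ell)$ there is an isomorphism of graded $k[h]$-modules
\[\Hom^*(\E*a,\E_0*\reg_E)\cong k[h]/(h^{rn})\,.\]
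\end{prop}
\begin{proof}
Let $\Gr$ be the Grassmannian of $n$-dimensional subspaces of $V$. Before taking the quotient by $G$, the scheme $\mf Q$ is closed in the open subset $\{\langle I\rangle+S=V\}$ of $\Gr\times\mu^{-1}(0)$. Let $P_1$ and $P_2$ be models of the direct images there of the pull-backs of $\E\boxtimes a$ and $\E_0\boxtimes\reg_E$. On
\[U:=\{(S_1,S_2,A,I,J)\in\Gr^2\times\Rep\mid\langle I\rangle+S_1=\langle I\rangle+S_2=V\}\]
consider $\mc C:=\mc C(P_1,P_2)\otimes\pr_1^*\omega_{\Gr}[n\ell]$, where $P_i$ is pulled back using $S_i$. Let $U^s\subset U$ be the locus where $\langle I\rangle=V$. By Grothendieck duality and base change, the group to be computed is $\Ho^*([U^s/G],\mc C)$.

\textit{The support of $\mc C$.} We regard $\mc C$ as a complex on $U\times\mf g$. It is locally contractible at every point at which one of the following conditions fails.
\begin{itemize}
\item $S_1$ and $S_2$ are admissible.
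\item $[\zeta,A_1]=[\zeta,A_2]=0$ and $\zeta I=0$.
\item $\zeta$ preserves $S_1$ and $S_2$.
\end{itemize}
This is clear for the first condition, and the second is given by derivatives of $f$. For the third, note that the Koszul algebra of $\mf Q$ is free over that of $\mf C\times M(r,\ell)$, with additional generators $\Hom(V/S,S)^\vee$. Contraction with a local section $\phi$ of $\Hom(V/S,S)$ is a null-homotopy for $\tr(\zeta\phi)$ on every pulled back module. These functions vanish exactly when $\zeta S\subset S$.

\textit{The strata.} For $1\le j\le n$ we define two locally closed subsets of $U$. On $\Sigma_j^+$ the intersection $S_1\cap S_2$ is admissible of dimension $j$. On $\Sigma_j^-$ the subspace $\langle I\rangle$ has codimension $j$. The $\Sigma_j^-$ stratify $U\setminus U^s$. Since $2n>N$, we always have $S_1\cap S_2\neq0$. So the $\Sigma_j^+$ induce a stratification of the support of $\mc C$ in $U$. This is the only use of the assumption $\ell<n$.

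Fix $j$ and $\sigma=\pm1$. Write $V=V_1\oplus V_0$ with $\dim V_1=j$, and let $\lambda$ have weight $\sigma$ on $V_1$ and weight $0$ on $V_0$. Then $\Sigma_j^\sigma=G\times^{G^{\ge0}}\Xi$, where $\Xi\subset\Sigma_j^\sigma$ is given by $S_1\cap S_2=V_1$ if $\sigma=1$ and by $\langle I\rangle=V_0$ if $\sigma=-1$. In both cases $\Xi$ is the full attracting set in $\Gr^2\times\Rep$ of an open subset $\Xi^0$ of the component of the fixed locus on which $V_1\subset S_1\cap S_2$. In particular, $\Xi$ is an affine bundle over $\Xi^0$, and its functions have weights $\le0$. Along $\Xi^0$ the normal bundle $N_\Sigma$ of $\Sigma_j^\sigma$ is the negative part of $T_{\Gr^2}+\Rep-\mf g$. It has only the weight $-1$, and its rank is
\begin{align}\label{rank}
e+rj+(1+\sigma)j\ell\quad\text{where}\quad e:=j(N-j)\,.
\end{align}
The local cohomology of $\mc C$ along $\Sigma_j^\sigma$ has an exhaustive filtration with graded pieces
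\[\mc C|_{\Sigma_j^\sigma}\otimes\det N_\Sigma\otimes(\Sym^mN_\Sigma^\vee)^\vee[-\operatorname{rk}N_\Sigma]\quad,\quad m\ge0\,.\]
We bound the weights of these complexes on $\Xi$.

Over $\Xi$ the conditions on the support force $\zeta\in\mf g^{\ge0}$. So we may replace the factor $\reg(\mf g)$ of $\mc C|_\Xi$ by its local cohomology along $\mf g^{\ge0}$. This has weights $\le-e$. Its part of weight $-e$ is $\reg(\mf g^0)[e]$, up to a character, since the entries of $\zeta$ have degree $2$.

The fibre of $P_i$ at a point of $\Xi^0$ is zero unless $S=S_i$ is admissible. In that case it is computed by a spectral sequence from the tensor product of the fibre of $\E\boxtimes a$ or $\E_0\boxtimes\reg_E$ with
\begin{align}\label{exterior}
\wedge^*\Hom(V/S,S)^\vee\otimes\wedge^*\bigl(\Hom(S,V/S)^2\oplus\Hom(S,k^r)\bigr)^\vee\,.
\end{align}
The second factor comes from the equations for admissibility. Apart from generators of weight $0$, the first exterior algebra has $j\ell$ generators of weight $-\sigma$, and the second has $j(2\ell+r)$ generators of weight $\sigma$. Moreover, $\lambda$ acts trivially on $V/S$. By lemma \ref{weights}, the cohomology of $\sHom(P_1,P_2)|_\Xi$ therefore has weights at most $2j(n-j)+j(3\ell+r)$, with strict inequality if $j<n$. Finally, $\omega_{\Gr}$ has weight $\sigma j\ell$. Together with (\ref{rank}), the bounds add up to
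\begin{align}\label{sum}
2j(n-j)+j(3\ell+r)+\sigma j\ell-e-\bigl(e+rj+(1+\sigma)j\ell\bigr)-m=-m\,.
\end{align}
By (W), the equivariant local cohomology along $\Sigma_j^\pm$ vanishes for $j<n$.

For $j=n$ only $m=0$ and the extreme weight of each factor contribute. In this case $S_1=S_2=V_1$ on $\Xi^0$, and the derived zero locus of $\mu\colon\Xi^0\to\mf g^0$ modulo $G^0$ is $\mf C\times M(r,\ell)$. The greatest and the least weight of (\ref{exterior}) each occur on a single line, namely the top power of one of the two factors. So the part of weight $0$ is the complex $\mc C(\E\boxtimes a,\E_0\boxtimes\reg_E)$ for this zero locus, tensored with a character of $\GL(V_0)$, and shifted by
\[\sigma n(\ell+r)+n\ell+e-\bigl(e+rn+(1+\sigma)n\ell\bigr)=(\sigma-1)rn\,.\]
The character is a line bundle on $M(r,\ell)$ and does not change $\reg_E$. Hence the local cohomology is $\Ext^*(\E,\E_0)=k[h]$ along $\Sigma_n^+$, and $k[h][-2rn]$ along $\Sigma_n^-$.

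These identifications are functorial in the object $\E_0$, so they are $k[h]$-linear. We get a long exact sequence
\[\dots\to k[h][-2rn]\to k[h]\to\Hom^*(\E*a,\E_0*\reg_E)\to\dots\,.\]
The first map is a scalar multiple of $h^{rn}$. The scalar is not zero, because $M(r,N)$ is smooth and so the third term is bounded.
\end{proof}

\section{Arbitrary surfaces}\label{global}
Let $X$ be a smooth projective surface again. We first globalise the class $z$. It cannot be obtained by dividing a trace by $n$, since $n$ may be zero in $k$.

\begin{lemma}\label{h}
There is a morphism $h\colon\E\otimes\omega_X^{-1}[-2]\to\E$ on $X\times\mf C$ with the following property. In formal coordinates at any $x\in X$, its restriction $h_x\in\Ext^2(\E_0,\E_0)$ acts on $\Ext^*(\E,\E_0)=k[z]$ as multiplication by $z$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the group scheme of automorphisms of $k[[x_1,x_2]]$ which preserve the maximal ideal. We have $\Gamma=\GL(\Theta)\ltimes\Gamma_1$, where $\Theta$ is the tangent space and $\Gamma_1$ is pro-unipotent. The group $\Gamma$ acts on the completion of the stack $\mf C$ of the plane along the sheaves supported at $0$, and $\E_0$ is equivariant. So $\mathsf B:=\RHom(\E_0,\E_0)\otimes\det\Theta^\vee$ is a bounded below complex of $\Gamma$-modules. Extensions between coherent complexes can be computed on the completion along their support. Hence the complex on $X$ associated with $\mathsf B$ by the torsor of formal coordinates is
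\[\mc B=\pr_{X*}\sHom(\E,\E)\otimes\omega_X\,.\]
We are looking for a class in $\Ho^2(X,\mc B)$.

The class $z$ transforms under $\GL(\Theta)$ like $\det\Theta$, because $nz=\tr\zeta$ does so over $\Z$. The Koszul complex gives a spectral sequence from $\wedge^*\Theta\otimes k[z]$ to $\Ext^*(\E_0,\E_0)$. Its first differential is zero, and the others vanish for reasons of degree. So $\mathsf B$ has no negative cohomology, $\Ho^0(\mathsf B)=\det\Theta^\vee$, and $\Ho^1(\mathsf B)=\Theta^\vee$. The $\GL(\Theta)$-module $\Ho^2(\mathsf B)$ is an extension of two trivial modules, hence trivial, and it surjects onto $kz\otimes\det\Theta^\vee$.

The scalars in $\GL(\Theta)$ act on the augmentation ideal of $\reg(\Gamma_1)$ with positive weights, and the part of weight one is $(\Sym^2\Theta^\vee\otimes\Theta)^\vee$. Thus $\Gamma_1$ acts trivially on the three cohomology modules, and the Hochschild--Serre spectral sequence gives
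\[\Ho^2(\Gamma,\Theta^\vee)\cong\Ext^1_{\GL(\Theta)}(\Sym^2\Theta^\vee,\Theta^\vee\otimes\Theta^\vee)\,.\]
This vanishes, also in characteristic $2$, because the tensor square is injective among the polynomial representations of degree two.

Choose an element of $\Ho^2(\mathsf B)$ lying over $z$. It is $\Gamma$-invariant, and by the vanishing it lifts to $\Ho^2(\Gamma,\tau^{\ge1}\mathsf B)$. This gives a class in $\Ho^2(X,\tau^{\ge1}\mc B)$, which lifts to $\Ho^2(X,\mc B)$ because $\Ho^3(X,\omega_X)=0$. The action of $h_x$ on $\Ext^*(\E,\E_0)$ is $\Ext^*(\E,\E)$-linear and sends $1$ to $z$.
\end{proof}

Let $E$ be a slope stable sheaf and $x\in X$. Let $\mc Y$ be the derived scheme of diagrams
\[E\supset E'\subset\tilde E\quad\text{with}\quad Q=E/E'\in\mf C\quad\text{and}\quad(\tilde x,\tilde Q_\bullet)\in\mf F\,,\ \tilde Q=\tilde E/E'\,,\]
where $\tilde E$ is torsion free. It carries the complex $\mc G:=\E_x\otimes\mc L^{-1}\otimes\omega_t$, on which $h$ acts through the first factor. Let $\mc Y_x\subset\mc Y$ be the closed subset on which $Q$ is supported at $x$. It is proper over $k$ and contains the support of $\mc G$.

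\begin{lemma}\label{transfer}
Assume that $E^{\vee\vee}/E$ has length $<n$ at every point. Let $g$ be a morphism from a neighbourhood of $\mc Y_x$ to a separated derived algebraic space of finite type. Assume that two points of $\mc Y_x$ have the same image if and only if they give the same subsheaf $\tilde E\subset E^{\vee\vee}$. Then the cohomology sheaves of $g_*\mc G$ have finite length, and $\Ho^*(\mc Y,\mc G)\cong k[h]/(h^{rn})$.
\end{lemma}
\begin{proof}
On $\mc Y_x$ we have $\tilde x=x$, since otherwise $E^{\vee\vee}/E$ would have length $\ge n$ at $\tilde x$. The scheme $\mc Y$ is built over $\mf C\times\mf F$ from the complexes $\RHom(E,Q)$ and $\RHom(\tilde Q,E')[1]$. So its completion along $\mc Y_x$, together with $\mc G$, only depends on the completed stalk of $E$ at $x$. Choose formal coordinates and a basis of $E^{\vee\vee}$ at $x$. They identify this stalk with the completed stalk at $0$ of a framed sheaf $E^0\subset\reg_{\P^2}^{\oplus r}$ whose quotient is supported at $0$ and has length $\ell<n$.

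Let $g^0$ be the map $(\tilde x,\tilde E)$ from the corresponding scheme for $E^0$ to $\A^2\times M(r,\ell)$. By base change $g^0_*\mc G=RF(\reg_{(0,E^0)})$. This is a bounded coherent complex with projective support. By proposition \ref{local}, its hypercohomology is $k[h]/(h^{rn})$ after tensoring with any line bundle from $M(r,\ell)$. High powers of an ample line bundle show that its cohomology sheaves have finite length. The trivial line bundle gives the second assertion.

The maps $g$ and $g^0$ have the same fibres on $\mc Y_x$. So the image of $\mc Y_x$ under $(g,g^0)$ is finite over both factors. Hence $(g,g^0)_*\mc G$ has cohomology of finite length, and so has $g_*\mc G$.
\end{proof}

The hypothesis on $E$ holds for all sheaves in $M_c$ if $M_{c-n}$ is empty, and likewise for $\mathbf M_c$. Since $E^{\vee\vee}$ is simple, two of its subsheaves of finite colength are isomorphic only if they are equal. In the next two proofs we fix $y=(x,E)$ and a point $o\neq x$ at which $E$ is locally free. In a neighbourhood of $\mc Y_x$, the fibre $\tilde E|_o$ is the trivial bundle with fibre $E|_o$.

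\begin{proof}[Proof of theorem \ref{main}, (a) $\Rightarrow$ (b)]
Let $\mf Q_E$ be the fibre of $\mf Q$ over $E$. Then $F\reg_y$ is the direct image of $\E_x$ from $\mf Q_E$. Lemma \ref{pmap} identifies $\mf Q_E\times_{M'}\mf Z$ with $\mc Y$. Let $g\colon\mc Y\to X\times M$ be induced by $q$. Under the identification we have $\tilde E\simeq g^*\mc U\otimes\mc N'$, where $\mc N'$ is a family of line bundles on $X$ which is trivial over each $k$-point. By base change, $RF\reg_y$ is the direct image under $g$ of the tensor product of $\mc G$ with a power of $\mc N'|_{\tilde x}$.

We claim that $\mc N'|_{\tilde x}$ is trivial near each fibre of $g|_{\mc Y_x}$. The Poincar\'e bundle normalised at $o$ descends to the product of $X$ with the derived Picard scheme, so it is trivial near $(x,\reg_X)$. As $\mc Y_x$ maps to this point, we have $\mc N'|_{\tilde x}\simeq\mc N'|_o$ near $\mc Y_x$. In a local basis of $\mc U|_o$, the trivialisation of $\tilde E|_o$ is an invertible matrix of sections of $\mc N'|_o$. At the $k$-points of one fibre this matrix is constant up to scalars, because $\tilde E$ is simple. So one of its entries vanishes nowhere on the fibre, which proves the claim.

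Thus $RF\reg_y$ is locally isomorphic to $g_*\mc G$, compatibly with $h$. By lemma \ref{transfer}, its non-zero cohomology sheaves have length one and lie in the degrees $0,2,\dots,2rn-2$, and $h$ maps each of them isomorphically to the next. The unit $\reg_y\to RF\reg_y$ is non-zero, so it is an isomorphism in degree $0$. Hence the map $\gamma$ of lemma \ref{crit} is an isomorphism on $\reg_y$. That lemma and (\ref{adj}) complete the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{stack}]
Here $RF\reg_y$ is the direct image of $\mc G$ under $(\tilde x,\tilde E)$. Near $\mc Y_x$ this map lifts to $X\times\mathbf M_c^o$, where $\mathbf M_c^o$ classifies stable sheaves which are locally free at $o$, together with a basis of the fibre. This is a separated derived algebraic space, and it is affine over an open substack of $\mathbf M_c$. We apply lemma \ref{transfer} to the lift. It shows that there is a point $\tilde y$ such that the cohomology of $RF\reg_y$ consists of copies of $\reg_{\tilde y}$ in the degrees $0,2,\dots,2rn-2$, identified by $h$.

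The sheaf $\reg_y$ is the direct sum of the characters $k(w)$ of the residual gerbe $B\mathbb G_m$. The object $F(k(w))$ is the direct image of $\E_x\boxtimes k(w)$ under the finite map $\mf Q_E\times B\mathbb G_m\to\mathbf M_{c+n}$. It is non-zero, since $\mc G\ne0$. So the unit $\reg_y\to\reg_{\tilde y}$ is non-zero on every summand, and hence an isomorphism. We conclude as before.
\end{proof}

\section{The range and the induced autoequivalences}\label{converse}
We assume $(*)$ and $rn\ge2$. By \cite{Pre}, the variety of commuting pairs of nilpotent $m\times m$ matrices is irreducible of dimension $m^2-1$ in every characteristic. So the punctual Quot scheme of length $m$ quotients of a free module of rank $r$ is irreducible of dimension $rm-1$. The sheaves $E\in M_b$ for which $E^{\vee\vee}/E$ has length exactly $m$ at some point are parametrised by a family of these Quot schemes over an open subset of $X\times M_{b-m}$. They therefore form a subset of codimension at least $rm-1$. It follows that
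\begin{align}\label{codim}
\operatorname{codim}\{E\in M_b\mid E^{\vee\vee}/E\text{ has length}\ge n\text{ at some point}\}\ge rn-1>0\,.
\end{align}

\begin{proof}[Proof of theorem \ref{main}, (c) $\Rightarrow$ (a)]
Let $F'$ be a functor as in (c), with right adjoint $R'$ and cotwist $H'$. We consider points $y=(x,E)$ with $E$ locally free at $x$.

Suppose that $\tilde y=(\tilde x,\tilde E)$ lies in the support of $R'F'\reg_y$. Then the supports of $F'\reg_{\tilde y}$ and $F'\reg_y$ meet. So either $\tilde y=y$, or $\tilde x\ne x$ and $E^{\vee\vee}/E$ has length $\ge n$ at $\tilde x$. In particular $y$ is isolated in the support. By (\ref{codim}) it is the whole support if $y$ is general.

For general $y$ the summand $H'\reg_y$ of $R'F'\reg_y$ is a simple object without negative self-extensions which is supported at $y$. So it is a shift of $\reg_y$ (see \cite[lemma 4.5]{Huy}). Condition (iii) and $\dim M'-\dim(X\times M)=2(rn-1)$ show that $H'\reg_y=\reg_y[-2]$. This has two consequences for all the points $y$ under consideration.

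Firstly, the support of the kernel of $H'^i$ contains the diagonal. So the support of $H'^i\reg_y$ contains $y$. It is connected, because $H'^i\reg_y$ is indecomposable. As $y$ is isolated in the support of $R'F'\reg_y=\bigoplus H'^i\reg_y$, this support consists of $y$ alone.

Secondly, $\chi(F'\reg_{X\times M},F'\reg_y)=\chi(R'F'\reg_y)=rn$, since the left-hand side is locally constant in $y$. By (\ref{codim}) the support of $F'\reg_{X\times M}$ has codimension at least $rn-1$. By the Riemann--Roch theorem, the support of $F'\reg_y$ must then have dimension at least $rn-1$. So it is the whole punctual Quot scheme of $E$ at $x$.

Now suppose that there is an $E''\in M_{c-n}$. Choose points $x\neq\tilde x$ at which $E''$ is locally free. Choose subsheaves $E,\tilde E\subset E''$ of colength $n$, with $E''/E$ supported at $\tilde x$ and $E''/\tilde E$ supported at $x$. For $y=(x,E)$ and $\tilde y=(\tilde x,\tilde E)$ the supports of $F'\reg_y$ and $F'\reg_{\tilde y}$ meet in exactly one point, namely $E\cap\tilde E$. Hence $\Hom^*(F'\reg_{\tilde y},F'\reg_y)\neq0$, and $\tilde y$ lies in the support of $R'F'\reg_y$. This is a contradiction.
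\end{proof}

Since (b) implies (c), theorem \ref{main} is proved.

\begin{proof}[Proof of corollary \ref{auto}]
By the Bogomolov inequality (see \cite{Lan} for positive characteristic) there is a least $b$ with $M_b\neq\emptyset$. Put $n=c-b$. The assumptions give $rn\ge2$, and $M_{b-n}$ is empty. So $F_1\colon\D^b(X\times M_b)\to\D^b(M_c)$ is a $\P^{rn-1}$-functor. By proposition \ref{twist} and (\ref{codim}), its twist fixes the skyscraper sheaves of a dense set of points. A standard autoequivalence with this property preserves cohomological degrees. But the $j$-th power of the twist sends $F_1\reg_y\ne0$ to $F_1\reg_y[j(2-2rn)]$.
\end{proof}

\section{Comparison with the diagonal embedding}\label{diag}
Let $k=\C$, $r=1$, $\mc D=\reg_X$, $c=0$ and $d=1$. Let $\reg(1)$ be the determinant of the tautological bundle $\reg_X^{[n]}$. Let $\mc P_n$ be the Procesi bundle, that is, the direct image on $X^{[n]}$ of the structure sheaf of the isospectral Hilbert scheme. For $X=\A^2$ we use two results of \cite[section 3]{Hai}. The first is $\mc P_n^\vee\cong\mc P_n(-1)$. The second is that $\mc P_n$ is the derived direct image of the pull-back of $\mc P_{n-1}$ to the nested Hilbert scheme $X^{[n-1,n]}$.

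\begin{prop}
There are a line bundle $\mc M$ on $X$ and a character $\epsilon$ of $\sym_n$ such that
\[\Phi\bigl(F_1(-)\otimes\reg(-1)\bigr)\simeq\epsilon\otimes\delta_*\triv(\mc M\otimes(-))\,.\]
\end{prop}
\begin{proof}
The value of the left-hand side on $\reg_x$ is supported at $\delta(x)$. It suffices to show that it is a sheaf of length one. The kernel is then a line bundle on the graph of $\delta$ (see \cite[corollary 5.23]{Huy}), on which $\sym_n$ acts by a character. The map $p\colon\mf Z\to X^{[n]}$ factors through the derived fibre product of the $X^{[i-1,i]}$, so the question only depends on the formal neighbourhood of $x$. We may thus assume that $X=\A^2$ and $x=0$. We have to show that $\Hom^*(\mc P_n,\E_0*\reg)$ is $\C$ in degree $0$. It is non-zero and finite-dimensional.

By the second result of Haiman and base change, $\mc P_n=\mc I*\reg$. Here $\mc I$ is the direct image on $\mf C$ of the structure sheaf of $[\{A\in\mf b^2\mid[A_1,A_2]=0\text{ in }\mf n\}/B]$. The proof of lemma \ref{weights} gives $|w|\le w^+(\mf g)$ for the weights of $\mc I$. We repeat the proof of proposition \ref{local} with $\ell=0$ and with $\mc I$ in place of $\E$. On $\Sigma_j^-$ the bound (\ref{sum}) drops by $j/n$, so all these strata have vanishing local cohomology. Hence we can compute on the whole of $[\Rep/G]$.

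The functions of $I$ and the normal bundle of $\{J=0\}$ contribute the factor $\Sym V^\vee\otimes\wedge^*V^\vee$. Since $\mc I$ and $\E_0$ have the central weights $0$ and $1$, only its part $V^\vee\oplus V^\vee[-1]$ matters. By adjunction as in (\ref{K}), we need the $B$-cohomology of a complex of $\reg(\mf b)$-modules
\[(\det\mf n)^{-1}\otimes P|_{\mf b^2}\otimes(V^\vee\oplus V^\vee[-1])\otimes\reg(\mf b)[-\dim\mf n]\,,\]
where $P$ is a model of $\E_0$. By lemma \ref{weights} its cohomology has weights $\le0$ for all $\lambda_j$. By (W) the $B$-cohomology is computed by the $T$-invariants. These form a complex $K'$ of $\reg(\mf t)$-modules, made of two copies of $\reg(\mf t)$ tensored with the weight space of $P|_{\mf t^2}$ on which each $\lambda_j$ has the greatest possible weight $j(n-j)$.

We introduce an internal grading. The entries of $A$ have degree $1$, those of $I$ degree $0$, those of $J$ and the Koszul generators degree $2$, and those of $\zeta$ degree $-2$. The adjunction then contributes the internal degree $-2\dim\mf n$, and the second copy of $V^\vee$ has internal degree $-2$.

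Filter $P|_{\mf t^2}$ by Schubert cells as in lemma \ref{weights}, for $\lambda=\sum\lambda_j$ and with $\mf n$ in place of $\mf u$. By (\ref{bound}), a cell can contribute to our weight space only through its greatest weight. The part of that weight is one-dimensional, since the Koszul complex of the diagonal entries resolves the origin of $\mf t^2$. At the fixed point of the cell, let $a$ be the number of positive weights of $\mf n'$, and $b$ the number of negative weights of $\mf m'$. Then $e:=\dim\mf n-a-b$ is the number of negative weights of $\mf n'/\mf m'$. So $0\le e\le n-1$, and $e=0$ for only one cell. The contribution has cohomological degree $-b-2a+a+\dim\mf n=e$ and internal degree $2b+2a-2\dim\mf n=-2e$.

Thus $K'$ is an iterated extension of free $\reg(\mf t)$-modules with generators of bidegrees $(e,-2e)$, where $0\le e\le n$, and at most one generator has $e=0$. We regrade by the sum of the two degrees, which places $\reg(\mf t)$ in degree $0$. Then $K'$ is quasi-isomorphic to a linear complex of free modules in the degrees $-n,\dots,0$, of rank at most one in degree $0$. Its cohomology has finite length and $\dim\mf t=n$. By the acyclicity lemma, it resolves a quotient of $\reg(\mf t)$ by linear forms. This quotient is non-zero and of finite length, so it is $\C$.
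\end{proof}

\begin{thebibliography}{Kru2}
\bibitem[Add]{Add} N.~Addington, \textit{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016); arXiv:1112.0487.
\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \textit{$\P^n$-functors}, arXiv:1905.05740.
\bibitem[AH]{AH} M.~Atiyah and F.~Hirzebruch, \textit{Spin-manifolds and group actions}, in: Essays on Topology and Related Topics, Springer, 1970.
\bibitem[AB]{AB} L.~Avramov and R.-O.~Buchweitz, \textit{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra 230 (2000).
\bibitem[Bar]{Bar} V.~Baranovsky, \textit{Moduli of sheaves on surfaces and action of the oscillator algebra}, J. Differential Geom. 55 (2000).
\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \textit{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem[BEH]{BEH} R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog, \textit{Cohen--Macaulay modules on quadrics}, in: Lecture Notes in Math. 1273, Springer, 1987.
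\bibitem[Hai]{Hai} M.~Haiman, \textit{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).
\bibitem[Hal]{Hal} D.~Halpern-Leistner, \textit{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
\bibitem[Huy]{Huy} D.~Huybrechts, \textit{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.
\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \textit{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[Kru1]{Kru1} A.~Krug, \textit{New derived autoequivalences of Hilbert schemes and generalised Kummer varieties}, arXiv:1301.4970.
\bibitem[Kru2]{Kru2} A.~Krug, \textit{$\P$-functor versions of the Nakajima operators}, Algebr. Geom. 6 (2019); arXiv:1405.1006.
\bibitem[Lan]{Lan} A.~Langer, \textit{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).
\bibitem[Ma]{Ma} X.~Ma, \textit{From Cherednik algebras to knot homology via cuspidal D-modules}, arXiv:2407.00971.
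\bibitem[Nak]{Nak} H.~Nakajima, \textit{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.
\bibitem[Neg1]{Neg1} A.~Negu\c{t}, \textit{Moduli of flags of sheaves and their K-theory}, arXiv:1209.4242.
\bibitem[Neg2]{Neg2} A.~Negu\c{t}, \textit{Hecke correspondences for smooth moduli spaces of sheaves}, arXiv:1804.03645.
\bibitem[PT]{PT} T.~P\u{a}durariu and Y.~Toda, \textit{Categorical and K-theoretic Donaldson--Thomas theory of $\C^3$ (part II)}, arXiv:2209.05920.
\bibitem[Pre]{Pre} A.~Premet, \textit{Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. 154 (2003).
\bibitem[Tel]{Tel} C.~Teleman, \textit{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\end{thebibliography}
\end{document}
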